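\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\def\om{\omega}
\def\Om{\Omega}
\def\si{\sigma}
\def\R{\mathbb{R}}
\DeclareMathOperator{\spn}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{A short proof of the BK inequality for random subsets of fixed size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van den Berg and Jonasson \cite{BJ12} proved the BK inequality for a uniformly chosen $k$-element subset of an $n$-element set. Their proof is a reduction, in three steps, to Reimer's butterfly lemma.

We give a direct proof that needs neither the lemma nor the reduction. It uses the dimension formula for two subspaces, and the fact that a nonzero polynomial has finitely many roots. It also gives more: for increasing $A$ and $B$, the probability of disjoint occurrence is at most the probability of $A\cap\si B$, for \emph{every} permutation $\si$ of the ground set. The BK inequality is the average of this bound over $\si$. We also derive the versions for products and for weighted measures, and Reimer's lemma itself.
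\end{abstract}

\section{Introduction and statement of results}

The following situation shows both the inequality and the idea of our proof.

\smallskip\noindent
{\bf Example.}
A storm has cut all forty links of a network, and fifteen of them, chosen uniformly at random, are repaired. Two customers each need a route between two given sites, and no link can serve both. Theorem \ref{main} bounds the probability that both can be served by the product of the probabilities that each could be served alone.

Now change the rules. The customers may share links, but the second one gets her own copy of the network, in which the forty links have been relabelled in some fixed way. In each network the links with the fifteen chosen labels work. We will show that, whatever the relabelling, the chance of serving both does not go down. A uniformly random relabelling makes the two customers independent, and the bound follows.

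\subsection{Definitions, the theorem, and earlier work}

Let $[n]=\{1,\dots,n\}$ and $\Om=\{0,1\}^n$. For $\om\in\Om$ and $K\subset[n]$, let $[\om]_K$ be the set of configurations that coincide with $\om$ on $K$. The \emph{disjoint occurrence} of events $A,B\subset\Om$ is the event
$$
A\square B=\{\om:\ [\om]_K\subset A\text{ and }[\om]_L\subset B\text{ for some disjoint }K,L\subset[n]\}.
$$
We identify $\om$ with the set $S=\{i:\om_i=1\}$, so that events are families of subsets of $[n]$. An event is \emph{increasing} if it is closed under taking supersets. For increasing $A$ and $B$,
\begin{equation}\label{split}
S\in A\square B\iff S\text{ is the disjoint union of some }K\in A\text{ and }L\in B.
\end{equation}
Indeed, if $K_0$ and $L_0$ are as in the definition, take $K=S\cap K_0$ and $L=S\setminus K_0$; these coincide with $S$ on $K_0$ and on $L_0$ respectively. The converse holds because $A$ and $B$ are increasing.

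Van den Berg and Kesten \cite{BK85} showed that $P(A\square B)\le P(A)P(B)$ when $P$ is a product measure and $A,B$ are increasing. Reimer \cite{R00} removed the monotonicity assumption. The core of his work (see also \cite{BCR99}) is the \emph{butterfly lemma}: for arbitrary events,
\begin{equation}\label{reimer}
|A\square B|\le|A\cap\bar B|,
\end{equation}
where $\bar B$ is the image of $B$ under the map $\om\mapsto\bar\om$ that flips every coordinate.

Let $\Om_{k,n}$ be the family of $k$-element subsets of $[n]$, and let $P_{k,n}$ be the probability measure on $\Om$ that is uniform on $\Om_{k,n}$. Our subject is the following theorem, which settled a conjecture in \cite{G94}.

\begin{thm}[van den Berg and Jonasson \cite{BJ12}]\label{main}
Let $0\le k\le n$, and let $A,B\subset\{0,1\}^n$ be increasing. Then
$$
P_{k,n}(A\square B)\le P_{k,n}(A)\,P_{k,n}(B).
$$
\end{thm}

The proof in \cite{BJ12} first cuts $\Om_{k,n}\times\Om_{k,n}$ into cells, which reduces the problem to a counting inequality with $n=2k$. It then writes $P_{k,2k}$ as a mixture of measures indexed by pairings, encodes each pair as one bit, and applies \eqref{reimer}. The proof given here works on $\Om_{k,n}$ itself, with one dimension count and one average.

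Section \ref{sect-la} supplies the two elementary facts that we need. Section \ref{sect-proof} contains the proof of Theorem \ref{main}. The extensions in Section \ref{sect-ext} play no part in that proof.

\medskip\noindent
{\bf Remarks and discussion:}\\
(a) All earlier proofs of Theorem \ref{main} that we know of rest on \eqref{reimer}. This includes the derivation from the antiferromagnetic Curie--Weiss model by van den Berg and Gandolfi \cite{BG13}. The BK inequalities for pivotal sampling \cite{J13} and for random matchings \cite{M20} also depend on Reimer's work.\\
(b) For increasing events, \eqref{reimer} can be proved by interpolation; see \cite{RT24}. This special case does not suffice for the argument of \cite{BJ12}, because the encoding destroys monotonicity. A different linear-algebraic proof of the general case, in a strengthened form, is described in \cite{BDST26}, an exposition of work of Turturean. Using it in \cite{BJ12} would leave the three reduction steps in place.\\
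(c) The idea of attaching a vector to each configuration in $A\square B$ and its witnesses, and then counting dimensions, is Reimer's. The use of wedge products and general position to count sets goes back to Lov\'asz \cite{L77}. Comparing the standard basis with a generic one underlies Kalai's algebraic shifting \cite{K02}; see also \cite{SW19}. What we believe to be new is Proposition \ref{perm}, and its proof by deforming the identity into a permutation.

\subsection{Two facts from linear algebra}\label{sect-la}

For $v_1,\dots,v_k\in\R^n$, the wedge product $v_1\wedge\dots\wedge v_k\in\R^{\Om_{k,n}}$ is the vector of all $k\times k$ minors of the matrix with columns $v_1,\dots,v_k$. (For $k=0$ the only minor is $1$.) It is linear in each factor, changes sign when two factors are exchanged, and vanishes when two factors are equal. For vectors $f_1,\dots,f_n\in\R^n$ and a set $S=\{i_1<\dots<i_k\}$, write
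$$
f_S=f_{i_1}\wedge\dots\wedge f_{i_k}.
$$
If $e_1,\dots,e_n$ is the standard basis of $\R^n$, then the $e_S$ form the standard basis of $\R^{\Om_{k,n}}$.

\medskip\noindent
{\bf Fact 1.} \emph{Let $f_1,\dots,f_n$ be a basis of $\R^n$. A wedge product of $k$ vectors that has all the $f_i$, $i\in K$, among its factors is a linear combination of the $f_T$ with $K\subset T\in\Om_{k,n}$.}

\smallskip\noindent
To see this, expand the other factors in the basis, and discard the terms with a repeated factor.

\medskip\noindent
{\bf Fact 2.} \emph{Suppose that the coordinates of finitely many vectors are polynomials in $t\in\R$. If the vectors are linearly independent for one value of $t$, then they are linearly independent for all but finitely many values.}

\smallskip\noindent
Indeed, some maximal minor of their matrix is a nonzero polynomial in $t$.

\section{Proof of Theorem \ref{main}}\label{sect-proof}

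\subsection{An inequality for each permutation}

For a permutation $\si$ of $[n]$ and an event $B$, let $\si B=\{\si(S):S\in B\}$.

\begin{prop}\label{perm}
Let $0\le k\le n$, and let $A,B\subset\{0,1\}^n$ be increasing. Then, for every permutation $\si$ of $[n]$,
\begin{equation}\label{perm-eq}
P_{k,n}(A\square B)\le P_{k,n}(A\cap\si B).
\end{equation}
\end{prop}

\subsection{Proof that Proposition \ref{perm} implies Theorem \ref{main}}

\begin{proof}
Let $\si$ be uniformly random. For each fixed $S\in\Om_{k,n}$, the set $\si^{-1}(S)$ is uniform on $\Om_{k,n}$, so $S\in\si B$ with probability $P_{k,n}(B)$. Hence the right side of \eqref{perm-eq} has expectation $P_{k,n}(A)P_{k,n}(B)$.
\end{proof}

\subsection{Proof of Proposition \ref{perm}}\label{sect-key}

\begin{proof}
For an event $H$, write $H_k=H\cap\Om_{k,n}$. For $t\in\R$ put
$$
u_i=(1-t)\,e_i+t\,e_{\si(i)},\qquad i\in[n].
$$
For each $S\in(A\square B)_k$, fix a splitting of $S$ into $K\in A$ and $L\in B$ as in \eqref{split}. Let $z_S$ be the wedge product obtained from $e_S$ by replacing the factor $e_i$ with $u_i$ for each $i\in L$. Thus the factors of $z_S$ are the $e_i$, $i\in K$, and the $u_i$, $i\in L$.

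Consider three lists of vectors, with coordinates polynomial in $t$:
\begin{itemize}
\item[(i)] $u_1,\dots,u_n$;
\item[(ii)] the $z_S$ with $S\in(A\square B)_k$;
\item[(iii)] the $e_S$ with $S\in A_k$, and the $u_S$ with $S\in B_k$ and $\si(S)\notin A$.
\end{itemize}
At $t=0$ we have $u_i=e_i$ and $z_S=e_S$, so lists (i) and (ii) are each linearly independent. At $t=1$ we have $u_S=\pm e_{\si(S)}$. List (iii) then consists, up to signs, of the $e_T$ with $T\in(A\cup\si B)_k$, each occurring once, so it is linearly independent. By Fact 2 we can fix one $t$ at which each of the three lists is linearly independent. For this $t$, let
$$
V=\spn\{e_T:T\in A_k\},\qquad W=\spn\{u_T:T\in B_k\}.
$$

Every $z_S$ lies in $V\cap W$. Indeed, by Fact 1 it is a combination of vectors $e_T$ with $T\supset K$, and these sets $T$ belong to $A$, which is increasing. Since the $u_i$ form a basis by (i), it is also a combination of vectors $u_T$ with $T\supset L$, and these sets belong to $B$.

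So list (ii) lies in $V\cap W$, while list (iii) lies in $V+W$. Therefore
\begin{align*}
|(A\square B)_k|&\le\dim(V\cap W)=\dim V+\dim W-\dim(V+W)\\
&\le|A_k|+|B_k|-|(A\cup\si B)_k|=|(A\cap\si B)_k|,
\end{align*}
where the last step uses $|B_k|=|(\si B)_k|$. Dividing by $\binom nk$ gives \eqref{perm-eq}, and with it Theorem \ref{main}.
\end{proof}

\section{Some extensions}\label{sect-ext}

\subsection{Products of $k$-out-of-$n$ measures}\label{sect-prod}

Partition $[n]$ into blocks $N_1,\dots,N_l$, choose integers $0\le k_j\le|N_j|$, and let
\begin{equation}\label{Gamma}
\Gamma=\{S\subset[n]:\ |S\cap N_j|=k_j\text{ for all }j\}.
\end{equation}

\begin{prop}\label{blocks}
If $A$ and $B$ are increasing and $\si$ maps each block to itself, then
$$
|(A\square B)\cap\Gamma|\le|A\cap\si B\cap\Gamma|.
$$
\end{prop}

\begin{proof}
Repeat Section \ref{sect-key} with $k=\sum_j k_j$, reading $H_k$ as $H\cap\Gamma$. Since $\si\Gamma=\Gamma$, the only step that needs a further check is that $z_S\in V\cap W$. The $u_i$ with $i\in N_j$ lie in $\spn\{e_i:i\in N_j\}$, and by (i) they form a basis of that space. So in both expansions of $z_S$, a factor with index in $N_j$ is replaced by basis vectors with indices in $N_j$. Every set $T$ that occurs therefore has $|T\cap N_j|=|S\cap N_j|$ for all $j$, and belongs to $\Gamma$.
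\end{proof}

Averaging over the permutations that preserve the blocks gives the BK inequality for the uniform measure on $\Gamma$.

\subsection{Weighted measures}

The next result contains the extensions to weights and products given in \cite{BJ12}. Weights break the symmetry under permutations, so here we borrow the cells and the random pairing of that paper.

\begin{thm}
Let $w_1,\dots,w_n\ge0$, and let $P$ be a probability measure supported on $\Gamma$, with $P(S)=C\prod_{i\in S}w_i$ for $S\in\Gamma$. Then $P(A\square B)\le P(A)P(B)$ for all increasing $A$ and $B$.
\end{thm}

\begin{proof}
Let $S$ and $T$ be independent with law $P$. The sets $S\setminus T$ and $T\setminus S$ have the same number $r_j$ of elements in $N_j$. Match them within each block, uniformly at random, and let $M$ be the resulting set of unordered pairs. Condition on $M$ and on $I=S\cap T$.

Let $\si$ exchange the two elements of each pair and fix all other points. Let $\Gamma'$ be the family of sets consisting of $I$ and one element of each pair. The outcomes $(S,T)$ compatible with $(I,M)$ are the $(R,\si(R))$ with $R\in\Gamma'$. Each occurs together with $M$ with the same probability,
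$$
C^2\prod_{i\in I}w_i^2\prod_{\{i,i'\}\in M}w_iw_{i'}\prod_j\frac1{r_j!}.
$$
So, conditionally, $S$ is uniform on $\Gamma'$ and $T=\si(S)=\si^{-1}(S)$. The family $\Gamma'$ has the form \eqref{Gamma}, with the pairs, the set $I$ and the set of remaining points as blocks. Proposition \ref{blocks} gives
$$
\Pr(S\in A\square B\mid I,M)\le\Pr(S\in A,\ T\in B\mid I,M).
$$
Now take expectations.
\end{proof}

\subsection{Reimer's lemma}

Finally, \eqref{reimer} follows from Proposition \ref{blocks} by reversing the encoding of \cite{BJ12}. Let $A,B\subset\{0,1\}^m$ be arbitrary. Take the ground set $[m]\times\{0,1\}$, with blocks $\{j\}\times\{0,1\}$ and all $k_j=1$, and let $\si$ exchange the two points of each block. The map $\om\mapsto S(\om)=\{(j,\om_j):j\in[m]\}$ is a bijection from $\{0,1\}^m$ onto $\Gamma$, and $\si(S(\om))=S(\bar\om)$.

Let $A^+$ be the increasing family generated by the sets $\{(j,\om_j):j\in K\}$ with $[\om]_K\subset A$, and define $B^+$ in the same way. Then $S(\om)\in A^+$ if and only if $\om\in A$, and likewise for $B$. Moreover, $\om\in A\square B$ implies $S(\om)\in A^+\square B^+$. Hence
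$$
|A\square B|\le|(A^+\square B^+)\cap\Gamma|\le|A^+\cap\si B^+\cap\Gamma|=|A\cap\bar B|.
$$

\end{document}
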